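# Existence and stability of the Kolmogorov fixed point, and signs of the energy fluxes, in the self-consistent theory of magnetohydrodynamic turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-consistent one-loop renormalization group (RG) equations of isotropic, nonhelical magnetohydrodynamic turbulence are analysed without numerical integration. The original numerical study found a Kolmogorov fixed point only for dimensions $d\gtrsim2.2$ and, at $d=3$, for Alfvén ratios $r_A\gtrsim0.25$. We show that evaluating the self-energy at zero frequency produces such a threshold, and that retaining the relaxation rate of the external mode removes it. An attracting fixed point with positive viscosity and resistivity then exists for every $d\ge2$ at $r_A=1$, and for every $r_A$ when $d\ge3$. At $r_A=1$ the viscosity exceeds the resistivity. Every triad carries total and magnetic energy forward and converts kinetic into magnetic energy. Stationarity forces $r_A\to1$ at large wavenumber, with a negative $k^{-7/3}$ residual spectrum whose amplitude we derive.

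---

Renormalized transport coefficients and cascade rates are the basic predictions of a field theory of magnetohydrodynamic (MHD) turbulence. In the self-consistent theory they have been obtained numerically, which does not explain why a solution exists for some parameters and fails for others. In this letter we treat existence, stability and the direction of the cascade analytically.

The velocity $\mathbf u$ and the magnetic field $\mathbf b$ are solenoidal and obey
$$
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p_{\rm tot}+\mathbf b\cdot\nabla\mathbf b+\nu_0\nabla^2\mathbf u,\qquad
\partial_t\mathbf b+\mathbf u\cdot\nabla\mathbf b=\mathbf b\cdot\nabla\mathbf u+\lambda_0\nabla^2\mathbf b. \tag{1}
$$

Iroshnikov and Kraichnan [1] predicted a $k^{-3/2}$ spectrum for these equations, while recent simulations favour $k^{-5/3}$ for the total energy [2]. Using the RG with power-law forcing, Fournier et al. [3] found a regime in which the resistivity is negligible beside the viscosity. Liang and Diamond [4] found no fixed point at $d=2$.

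Verma [5,6] adopted McComb's self-consistent method [7], in which Kolmogorov's spectrum is an input. His iteration converged for $d\gtrsim2.2$ and, at $d=3$, for $r_A=E^u/E^b\gtrsim0.25$. It gave a forward magnetic flux. The ratio $r_A$ remained a free parameter, and the boundary of stability was left open [6]. His later calculation [8] includes $d=2$, but uses a single diffusivity for each polarization of the Elsässer fields. Conrad and Oberlack [9] have recently integrated a functional RG numerically at $d=3$. With bare vertices they find Kolmogorov scaling, a turbulent Prandtl number above one, and a magnetic excess that decays towards small scales. Below we keep viscosity and resistivity distinct and prove the last two properties, within the self-consistent theory, for all $d\ge2$.

As in [5], the turbulence is isotropic, with no mean field and no kinetic, magnetic or cross helicity. We work at one loop in the inertial range, where $\nu_0$ and $\lambda_0$ are negligible. Let $U_k$ and $B_k$ be the modal variances per polarization, so that $E^u(k)=\frac12(d-1)S_dk^{d-1}U_k$, and similarly for $E^b$. Here $S_d$ is the area of the unit sphere in $d$ dimensions. The renormalized viscosity and resistivity are $\eta^u_k/k^2$ and $\eta^b_k/k^2$.

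Take a triad $\mathbf k+\mathbf p+\mathbf q=0$ of area $D/2$, and put $g=D/(kpq)$ and $n=d-2$. Each mode has one polarization in the plane of the triad and $n$ normal to it. In terms of the stream function and magnetic potential, the in-plane amplitudes are $u_k=k\psi_k$ and $b_k=ka_k$. Equation (1) gives
$$
\dot u_k^*=g(q^2-p^2)(u_pu_q-b_pb_q),\qquad \dot b_k^*=gk^2(u_pb_q-u_qb_p), \tag{2}
$$
and cyclic permutations. Each normal pair $(u',b')$ obeys
$$
\begin{aligned}
\dot u_k'^*&=gk\,[\,q(u_pu'_q-b_pb'_q)-p(u_qu'_p-b_qb'_p)\,],\\
\dot b_k'^*&=gk\,[\,q(u_pb'_q-b_pu'_q)-p(u_qb'_p-b_qu'_p)\,].
\end{aligned}\tag{3}
$$
Suppose three amplitudes with variances $Z_i$ are coupled with coefficients $C_i$. At first order the first of them gains energy at the rate
$$
\theta\,C_1(C_1Z_2Z_3+C_2Z_3Z_1+C_3Z_1Z_2), \tag{4}
$$
where $1/\theta$ is the sum of the three relaxation rates. Summing over polarizations gives the standard closure [10,11], which is also the basis of the flux calculation in [5]:
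$$
(d-1)\partial_tU_k=\int d\mathbf q\,g^2\left[\frac{MU_pU_q-V_1U_k}{\eta^u_k+\eta^u_p+\eta^u_q}+\frac{MB_pB_q-V_2U_k}{\eta^u_k+\eta^b_p+\eta^b_q}\right], \tag{5}
$$
$$
(d-1)\partial_tB_k=2\int d\mathbf q\,g^2\,\frac{k^2(k^2+np^2+nq^2)U_pB_q-NB_k}{\eta^b_k+\eta^u_p+\eta^b_q}. \tag{6}
$$
The kernels are
$$
\begin{aligned}
M&=(p^2-q^2)^2+nk^2(p^2+q^2),\\
V_1&=(p^2-q^2)[(k^2-q^2)U_q-(k^2-p^2)U_p]+nk^2(p^2U_q+q^2U_p),\\
V_2&=(p^2-q^2)(p^2B_q-q^2B_p)+nk^2(p^2B_q+q^2B_p),\\
N(p,q)&=k^2[(n+1)q^2U_p+(k^2-q^2+np^2)B_q].
\end{aligned}\tag{7}
$$
The measure is $d\mathbf q=S_{d-1}D^{d-3}k^{2-d}pq\,dp\,dq$, which also defines the theory for noninteger $d$.

We now eliminate the modes in the region $\Delta=\{p,q>\Lambda k\}$, a type of cutoff used by Kraichnan [12]. The ratio $\Lambda\ge1$ is arbitrary. The one-loop self-energies contain the kernels (7) divided by $-i\omega+\eta_p+\eta_q$. Evaluating them at $-i\omega=\sigma\eta_k$, with $0\le\sigma\le1$, gives
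$$
\begin{aligned}
(d-1)\eta^u_k&=\frac12\int_\Delta d\mathbf q\,g^2\left[\frac{V_1}{\sigma\eta^u_k+\eta^u_p+\eta^u_q}+\frac{V_2}{\sigma\eta^u_k+\eta^b_p+\eta^b_q}\right],\\
(d-1)\eta^b_k&=\int_\Delta d\mathbf q\,g^2\,\frac{N}{\sigma\eta^b_k+\eta^u_p+\eta^b_q}.
\end{aligned}\tag{8}
$$
References [5,6] take $\sigma=0$. The choice $\sigma=1$ is the usual one in Markovian closures [11], and it makes the eddy damping equal to the drain that the eliminated modes produce in (5) and (6). The region $\Delta$ also differs from that of [5], where $p$ and $q$ lie in the same shell.

Because $\Delta$ is scale invariant, Eqs. (8) admit exact power laws. With $r=r_A$ and $m=d+2/3$, we put
$$
B_k=Ak^{-m},\qquad U_k=rB_k,\qquad (\eta^u_k,\eta^b_k)=\Big(\frac{A}{d-1}\Big)^{1/2}(\nu,\lambda)\,k^{2/3}. \tag{9}
$$
Set $A=k=1$, $P=p^{2/3}$, $Q=q^{2/3}$ and $\kappa=\lambda/\nu$, and take the factor $r$ out of $V_1$. Then (8) becomes
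$$
\nu^2=ra_u+a_b(\kappa),\qquad \nu\lambda=F(\kappa), \tag{10}
$$
where
$$
a_u=\frac12\int_\Delta\frac{g^2V_1\,d\mathbf q}{\sigma+P+Q},\quad
a_b=\frac12\int_\Delta\frac{g^2V_2\,d\mathbf q}{\sigma+\kappa(P+Q)},\quad
F=\int_\Delta\frac{g^2N\,d\mathbf q}{P+\kappa(\sigma+Q)}. \tag{11}
$$
We write $F=rF_u+F_b$, where $F_u>0$. The kernels are $O(q^2B_q)$ at large $q$, so the integrals converge. This includes $a_b(0)$ when $\sigma>0$. Whenever $F>0$, positive solutions of (10) correspond to positive roots of
$$
G(\kappa)=r\kappa a_u+\kappa a_b(\kappa)-F(\kappa). \tag{12}
$$
The continuous form of the iteration, restricted to power-law profiles, is $\dot\nu=(ra_u+a_b)/\nu-\nu$ and $\dot\lambda=F/\nu-\lambda$. Equivalently,
$$
\dot\kappa=-G(\kappa)/\nu^2,\qquad \tfrac12\,d(\nu^2)/dt=ra_u+a_b(\kappa)-\nu^2. \tag{13}
$$
The word "attracting" will refer to this flow. General profiles are treated in Theorem 2.

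We need three properties of the integrals, each valid for all $\Lambda\ge1$ and $0\le\sigma\le1$. Let $r_0=\max\{0,(3-d)/(d-1)\}$.

**Lemma 1.** *If $d\ge2$ and $r\ge r_0$, then $F>0$, $F'<0$ and $F''>0$ for $\kappa\ge0$.*

*Proof.* For $j=0,1,2$ we have $(-1)^jF^{(j)}/j!=\int_\Delta g^2N\omega\,d\mathbf q$, with
$$
\omega(p,q)=(\sigma+Q)^j\,[P+\kappa(\sigma+Q)]^{-j-1}.
$$
Take $p>q$, and put $X=p^2/q^2$, $\beta=X^{-m/2}$ and $\rho=\omega(q,p)/\omega(p,q)$. The ratio $(\sigma+P)/(\sigma+Q)$ lies in $[1,X^{1/3}]$, and the ratio of the two square brackets lies in $[X^{-1/3},X^{1/3}]$. Hence $X^{-1}\le\rho\le X^{5/3}$.

With $n'=\min(n,1)$, the condition $r\ge r_0$ gives
$$
N>(1-n')q^2(B_p-B_q)+n'(p^2-q^2)B_q .
$$
The contributions of $(p,q)$ and $(q,p)$ to $N\omega$ therefore add up to more than $q^2B_q\,\omega(p,q)H$, where
$$
H=(1-n')(1-\beta)(X\rho-1)+n'(X-1)(1-\beta\rho).
$$
If $n\ge2/3$, then $m\ge10/3$ and both terms are nonnegative. If $n<2/3$, we use the fact that $H$ is affine in $\rho$. It is nonnegative at $\rho=X^{-1}$. At $\rho=X^{5/3}$, the bound $\beta\le X^{-4/3}$ gives
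$$
H\ge\tfrac13(X-1)\,[(X^{5/3}-1)-2(X^{1/3}-1)]\ge0.\qquad\blacksquare
$$

**Lemma 2.** *Let $d\ge3$, $j\in\{1,2\}$ and $q>\Lambda$. The integral of $g^2V_1(\sigma+P+Q)^{-j}$ over the directions of $\mathbf q$ with $p>\Lambda$ is positive. In particular $a_u>0$.*

*Proof.* Put $t=|p-q|<1$, $z=|\ln(p/q)|$ and $\xi=(m-2)/2$. The only negative part of $V_1$ is $-(p^2-q^2)(q^2B_q-p^2B_p)$, and
$$
\frac{(p^2-q^2)(q^2B_q-p^2B_p)}{p^2B_q+q^2B_p}=t^2\coth\frac z2\;\frac{\sinh\xi z}{\cosh(\xi+2)z}\le2\xi t^2 .
$$
Here we used $\sinh(z/2)\ge z/2$, $\sinh\xi z\le\xi z\cosh\xi z$ and $\cosh(z/2)\cosh\xi z\le\cosh(\xi+2)z$. Since $2\xi=n+2/3\le5n/3$,
$$
V_1\ge n(p^2B_q+q^2B_p)(1-5t^2/3). \tag{14}
$$

We treat $p>q$ and $p<q$ separately, with $t$ as the variable. Let $\ell=\min(p,q)\ge1$, $\ell'=\ell+t$ and $c=t-(1-t^2)/(2\ell)$. Then
$$
D^2=\ell^2(1-c^2)=\tfrac14(1-t^2)[(p+q)^2-1],
$$
and $g^2d\mathbf q=S_{d-1}D^{d-1}dp\,dq/(pq)$. Up to a positive constant, the integrand is at least
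$$
(1-c^2)^{(d-3)/2}\,Y\,(1-t^2)(1-5t^2/3),
$$
where
$$
Y=\frac{(p+q)^2-1}{\ell^2}\cdot\ell^{-5/3}\cdot\Big[\frac{\ell'}{\ell}+\Big(\frac{\ell}{\ell'}\Big)^{m+1}\Big]\cdot(\sigma+P+Q)^{-j}.
$$
Because $\ell'/\ell\le2$, the four factors of $Y$ vary with $t$ by ratios of at most $8/3$, $2^{5/3}$, $5/2$ and $1.3^2$. Thus $\max Y<36\min Y$.

The polynomial in $t$ changes sign at $t_0=\sqrt{3/5}$. If the cutoff $p>\Lambda$ ends the range before $t_0$, there is nothing to prove. Otherwise, $c$ increases with $t$, $c\ge-1/2$, and $c(t_0)>1/2$. So $1-c^2$ is larger at every $t<t_0$ than at any $t>t_0$.

The polynomial has integral $44t_0/75>0.45$ on $(0,t_0)$. Its integral on $(t_0,1)$ is $4/9-44t_0/75>-0.01$. Since $0.45>36\times0.01$, the positive part dominates. $\blacksquare$

**Lemma 3.** *If $d\ge2$ and $0\le r\le1$, then $G(1)>0$.*

*Proof.* As $G$ is affine in $r$, it suffices to treat $r=0$ and $r=1$. At $\kappa=1$ all denominators in (11) coincide, and the terms proportional to $n$ cancel. For $r=0$ the symmetrized numerator is
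$$
(p^2-q^2)(p^2B_q-q^2B_p)+(q^2-1)B_q+(p^2-1)B_p>0 .
$$
For $r=1$ it is $[(p^2-q^2)^2-1](B_p+B_q)$.

Let $c$ now be the cosine of the angle between $\mathbf k$ and $\mathbf q$, and let $y=qc$. Then $(p^2-q^2)^2-1=4y(1+y)$ and $g^2=(1-c^2)/p^2$. Define $p_\pm^2=1+q^2\pm2y$, and let $h_\pm$ be the values of $h=p^{-2}(\sigma+P+Q)^{-1}$ at $p_\pm$. Pairing $c$ with $-c$ gives
$$
G(1)=4S_{d-1}\int_0^1dc\,(1-c^2)^{(d-1)/2}\int_\Lambda^\infty dq\,q^{-5/3}\,y\,\Phi, \tag{15}
$$
$$
\Phi=(1+y)h_+-(1-y)h_-\mathbf 1_{p_->\Lambda}.
$$
Since $p\le2q$, we have $P<3Q$ and hence $-d\ln h/d\ln p^2\le5/4$. It follows that
$$
\delta:=\tfrac12\ln\frac{h_-}{h_+}\le\tfrac54\,\mathrm{artanh}\frac{2y}{1+q^2},\qquad \tanh\delta\le\frac{5y}{2(1+q^2)} .
$$
Put $\chi(q)=1-5/[2(1+q^2)]$. If $p_->\Lambda$, then
$$
\Phi=(h_++h_-)(y-\tanh\delta)\ge y\chi\,(h_++h_-).
$$
Otherwise $\Phi\ge yh_+$. For $\Lambda\ge\sqrt{3/2}$ we have $\chi>0$ throughout, and the proof is complete.

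For smaller $\Lambda$ we estimate the inner integral in (15). On $1<q<\sqrt{3/2}$ we have $h_++h_-\le3/4$ and $q^{1/3}<1.07$, and $-\chi$ is convex and falls from $1/4$ to $0$. This range contributes more than
$$
-c^2\cdot\tfrac34\cdot1.07\cdot\tfrac18(\sqrt{3/2}-1)>-0.023\,c^2 .
$$
For $q>2$ we have $\chi\ge1/2$, $h_+\ge\frac13(1+q)^{-8/3}$ and $q\ge\frac23(1+q)$. This range contributes at least
$$
\tfrac18(2/3)^{1/3}\,3^{-4/3}c^2>0.025\,c^2 .
$$
The remaining range contributes a nonnegative amount. $\blacksquare$

These properties determine the fixed points. Define $r_+=\infty$ if $a_u\ge0$, and otherwise
$$
r_+=\sup_{\kappa>0}\frac{\kappa a_b(\kappa)-F_b(\kappa)}{F_u(\kappa)-\kappa a_u}. \tag{16}
$$

**Theorem 1.** *Let $d\ge2$, $\Lambda\ge1$, $0<\sigma\le1$ and $r\ge r_0$.*

*(a) An attracting solution with $\nu,\lambda>0$ exists if and only if $r<r_+$, and there is only one.*

*(b) We always have $r_+>1$, so this solution exists at $r=1$ in every dimension $d\ge2$. For $r\le1$ it satisfies $\lambda<\nu$.*

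*(c) For $d\ge3$ we have $r_0=0$ and $r_+=\infty$. For every Alfvén ratio the positive solution is then unique, and it attracts all positive initial values.*

*Proof.* Since $V_2\ge0$, the function $\kappa a_b(\kappa)$ is increasing, concave and bounded. It vanishes at $\kappa=0$ because $\sigma>0$. By Lemma 1, $G$ is strictly concave and $G(0)=-F(0)<0$.

If $a_u\ge0$, then $G$ is increasing and eventually positive, so it has exactly one root $\kappa_1$. In this case put $\kappa_2=\infty$.

If $a_u<0$, then $G\to-\infty$, and $G$ is positive somewhere precisely when $r<r_+$. In that case it has two simple roots $\kappa_1<\kappa_2$. For $r\ge r_+$ we have $\dot\kappa\ge0$ everywhere, and nothing is attracting.

Now let $r<r_+$. The function $ra_u+a_b$ equals $(G+F)/\kappa>0$ on $[\kappa_1,\kappa_2)$. It is also positive below $\kappa_1$, because $a_b$ decreases. By (13), any trajectory starting with $0<\kappa<\kappa_2$ keeps $\nu^2$ between two positive constants. Hence $\kappa\to\kappa_1$ monotonically and $\nu^2\to F(\kappa_1)/\kappa_1$. A finite $\kappa_2$ is repelling. This proves (a).

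Lemma 3 gives $r_+>1$, and $\kappa_1<1$ for $r\le1$, which is (b). Lemma 2 gives (c). $\blacksquare$

The same analysis shows what goes wrong at $\sigma=0$. There $\kappa a_b$ is a positive constant $a_0$, so that
$$
G(0)=F_u(0)\,(r_c-r),\qquad r_c=\frac{a_0-F_b(0)}{F_u(0)} .
$$
Suppose that $d\ge3$, or that $r_0\le r\le1$. By concavity and Lemmas 2 and 3, an attracting positive solution exists if and only if $r>r_c$. As $r$ decreases to $r_c$, we have $\kappa\to0$ and $\nu\lambda\to a_0$. Thus $\nu\to\infty$ and $\lambda\to0$.

The threshold has a closed form for $\Lambda\to\infty$. In this limit
$$
V_{1,2}\simeq2q^2B_q[\,n\mp(m\mp2)c^2],\qquad N\simeq q^2B_q[(d-1)r+d-3],
$$
and the weighted mean of $c^2$ is $1/(d+2)$. For fixed $\kappa>0$, therefore,
$$
G\propto r\kappa\Big(n-\frac{m-2}{d+2}\Big)+n+\frac{m+2}{d+2}-\frac{2[(d-1)r+d-3]}{1+\kappa}, \tag{17}
$$
$$
r_c(d)=\frac{1}{2(d-1)}\Big[5-d+\frac{2}{3(d+2)}\Big]. \tag{18}
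$$
This gives $r_c(3)=8/15$, and $r_c=1$ at $d\approx2.38$. The critical Alfvén ratio and the critical dimension are two points of one curve.

The shell geometry of [5] gives different numbers, but its table shows the same behaviour. At $r_A=1$, $0.5$ and $0.3$, the product of the tabulated viscosity and resistivity is $0.69$, $1.06$ and $1.54$, while their ratio is $1.4$, $4.2$ and $79$. Near the threshold, the omitted rate $\eta^u_k$ is much larger than the retained rates $\eta^b_p+\eta^b_q$. By Theorem 1, any $\sigma>0$ removes this threshold.

For $d=3$ and $r=1$, Eq. (17) reduces to $5\kappa^2+21\kappa-14=0$, so $\nu/\lambda\approx1.71$. The numerical values in the schemes of [5] and [9] are $1.45$ and $1.62$, the latter at small momenta.

For $d\ge3$ the fixed point is also stable against perturbations that are not power laws.

**Theorem 2.** *Let $d\ge3$, $r\ge1/(d-1)$, $\Lambda\ge1$ and $0<\sigma\le1$. Prescribe arbitrary bounded relative perturbations $\delta^u(k),\delta^b(k)$ of the two rates for $k>k_0$. Then the linearization of (8) has a unique bounded solution for $k<k_0$, and this solution tends to zero as $k\to0$.*

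*Proof.* After integration over the remaining side of the triad, the linearized equation for $\eta^u$ has the form
$$
(1+w_u)\,\delta^u(k)=-\int_\Lambda^\infty[\delta^u(kq)\,d\pi_{uu}(q)+\delta^b(kq)\,d\pi_{ub}(q)]. \tag{19}
$$
The equation for $\eta^b$ has the same form. The weights are integrals of $g^2V_1$, $g^2V_2$ and $g^2N$ divided by the squared denominators in (8). The numbers $w_u$ and $w_b$ collect the terms in which $\sigma\eta_k$ is varied.

All these weights are nonnegative. For $V_2$ this is clear, and for $V_1$ it is Lemma 2 with $j=2$. Also $N>0$: for $p\ge q$ we have $np^2\ge q^2$, and for $p<q$ we have $(n+1)rB_p\ge B_q$. In particular $w_u,w_b>0$.

The right sides of (8) are homogeneous of degree $-1$ in the rates. The measures in each equation therefore have total mass $1-w$. So (19) and its partner form a contraction in the supremum norm, with constant
$$
\gamma=\max_{w\in\{w_u,w_b\}}\frac{1-w}{1+w}<1 .
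$$
This gives existence and uniqueness. By Fatou's lemma, $L=\limsup_{k\to0}\max(|\delta^u|,|\delta^b|)$ satisfies $L\le\gamma L$. Hence $L=0$. $\blacksquare$

We turn to the energy fluxes, for which all triads in (5) and (6) are kept. We take $r=1$ and $\lambda\le\nu$, as supplied by Theorem 1. Theorem 4 will show that no other $r$ is stationary.

Order the sides of a triad as $k_1>k_2>k_3$, and put $x_i=k_i^2$ and $f_i=1/B_{k_i}$. Let $\theta_0$ be the relaxation time of three velocity modes. Let $\theta_i$ be the relaxation time when leg $i$ carries the velocity and the other two legs are magnetic. Since
$$
1/\theta_i=\lambda\sum_jk_j^{2/3}+(\nu-\lambda)k_i^{2/3},\qquad 1/\theta_0=\nu\sum_jk_j^{2/3},
$$
we have $\theta_0\le\theta_1\le\theta_2\le\theta_3$. Define
$$
\begin{aligned}
W_0&=(x_2-x_3)(f_1-f_2)-(x_1-x_2)(f_2-f_3),\\
W_1&=x_3(f_2-f_3)-(x_2-x_3)(f_1-f_2),\\
W_2&=x_1(f_1-f_2)+x_3(f_2-f_3),\\
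W_3&=x_1(f_1-f_2)+(x_1-x_2)(f_2-f_3).
\end{aligned}\tag{20}
$$
Because $f_1>f_2>f_3$,
$$
W_3>0,\qquad W_2>|W_1|. \tag{21}
$$

Equations (2)–(4) give the following energy gains, in units of $g^2/(f_1f_2f_3)$.

- Three in-plane velocity modes gain $\theta_0W_0\,(x_2-x_3,\;x_3-x_1,\;x_1-x_2)$.
- With in-plane velocity on leg $i$ and magnetic legs $j<l$, the legs $(j,l,i)$ gain $\theta_iW_i\,(x_j,\;-x_l,\;x_l-x_j)$.
- For each of the four times $\theta$, the normal components pass $n\theta x_jx_l(f_j-f_l)>0$ from leg $l$ to leg $j<l$.

We integrate over the size of the triad at fixed shape, following [13]. A transfer from leg $l$ to leg $j$ then contributes to the flux with weight $\ln(k_j/k_l)$. A gain on one leg contributes with weight one to the gain per unit $\ln k$. The remaining measure, on $k_1=1>k_2>k_3>1-k_2$, is
$$
d\mu=S_dS_{d-1}D^{d-1}(k_2k_3)^{-1-m}\,dk_2\,dk_3 .
$$
Let $L_i$ be $W_i$ with $f$ replaced by $\ln x$. The total flux is $\Pi=A^{3/2}(d-1)^{1/2}I$, where
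$$
I=\int d\mu\,\Big\{\frac12\sum_{i=0}^3\theta_iW_iL_i+n\Big(\sum_{i=0}^3\theta_i\Big)\sum_{j<l}x_jx_l(f_j-f_l)\ln\frac{k_j}{k_l}\Big\}. \tag{22}
$$
Kinetic energy is converted into magnetic energy at the rate $A^{3/2}(d-1)^{1/2}J$ per unit $\ln k$, where
$$
\begin{aligned}
J=\int d\mu\,\Big\{&\theta_1(x_2-x_3)W_1+\theta_2(x_1-x_3)W_2+\theta_3(x_1-x_2)W_3\\
&+n\sum_{j<l}x_jx_l(f_j-f_l)(\theta_l-\theta_j)\Big\}.
\end{aligned}\tag{23}
$$
As $k_3\to0$, the measure behaves as $k_3^{-5/3}dk_3$ and every term in braces is $O(k_3)$. Both integrals therefore converge absolutely.

Let $\Pi^{X<}_{Y>}$ be the flux from the $X$ modes inside a wavenumber sphere to the $Y$ modes outside it, as defined by Dar et al. [14].

**Theorem 3.** *For $d\ge2$, $r=1$ and $0<\lambda\le\nu$, every scalene triad makes a positive contribution to each of $\Pi$, $\Pi^{b<}_{b>}$, $\Pi^{u<}_{b>}$ and $J$.*

*Proof.* Define
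$$
\begin{aligned}
A_1&=(x_2+x_3-x_1)(f_2-f_3),\\
A_2&=(x_1+x_3-x_2)(f_1-f_3),\\
A_3&=(x_1+x_2-x_3)(f_1-f_2).
\end{aligned}
$$
Let $A_j'$ be the same expressions with $f$ replaced by $\ln x$. From (20), $2W_i=\boldsymbol\epsilon_i\cdot(A_1,A_2,A_3)$, with
$$
\boldsymbol\epsilon_0=(1,-1,1),\quad\boldsymbol\epsilon_1=(1,1,-1),\quad\boldsymbol\epsilon_2=(1,1,1),\quad\boldsymbol\epsilon_3=(-1,1,1).
$$
The matrix $\sum_i\boldsymbol\epsilon_i\boldsymbol\epsilon_i^T$ is four times the identity. Hence $\sum_iW_iL_i=\sum_jA_jA_j'>0$. The inequalities (21) also hold for the $L_i$, so the ordering of the $\theta_i$ gives
$$
\sum_{i=0}^3\theta_iW_iL_i=\theta_0\sum_jA_jA_j'+\sum_{i=1}^3(\theta_i-\theta_0)W_iL_i>0 .
$$
The normal terms of (22) are nonnegative, and the claim for $\Pi$ follows.

In (23), the second term exceeds the modulus of the first by (21). All the other terms are nonnegative. This proves the claim for $J$.

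In the formalism of [14], the magnetic transfer from leg $l$ to leg $j$ is the work of the advective term. For in-plane modes it is the fraction $-\mathbf k_j\cdot\mathbf k_l/x_j$ of the gain of leg $j$, namely $\frac12\theta_iW_i(x_j+x_l-x_i)$. The rest of each magnetic gain comes from the velocity mode. Twice the in-plane contribution to $\Pi^{b<}_{b>}$ is therefore
$$
\theta_1W_1(x_2+x_3-x_1)\ln\frac{k_2}{k_3}+\theta_2W_2(x_1+x_3-x_2)\ln\frac{k_1}{k_3}+\theta_3W_3(x_1+x_2-x_3)\ln\frac{k_1}{k_2}.
$$
Twice the in-plane contribution to $\Pi^{u<}_{b>}$ is
$$
\theta_3W_3\Big[(x_1+x_3-x_2)\ln\frac{k_1}{k_3}-(x_2+x_3-x_1)\ln\frac{k_2}{k_3}\Big]+\theta_2W_2(x_1+x_2-x_3)\ln\frac{k_1}{k_2}.
$$
Both are positive, by (21) and $|x_2+x_3-x_1|<x_1+x_3-x_2$. The normal transfers are all forward. $\blacksquare$

Consequently, the constant in $E^u+E^b=K\Pi^{2/3}k^{-5/3}$ is finite and positive for every $d\ge2$:
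$$
K=(d-1)^{2/3}S_d\,I^{-2/3}. \tag{24}
$$

It remains to determine the Alfvén ratio. Verma et al. [15] noticed that the exchange between the two fields is smallest near $r_A=1$. In a steady state the exchange must balance at each wavenumber, and this fixes $r_A$.

**Theorem 4.** *Let $d\ge2$. Let $U$ and $B$ have finite total energy and bounded logarithmic slopes at large $k$, and let $\eta^u,\eta^b$ be nonnegative rates. Suppose that these four functions are asymptotic to (9) as $k\to\infty$, with $r,\nu,\lambda>0$. Suppose also that the right side of (5) vanishes at large $k$. Then $r=1$. If $\lambda\le\nu$, as at the fixed point of Theorem 1, then*
$$
E^u(k)-E^b(k)\sim-\frac d2\,\frac JI\,\frac{\Pi\,(\eta^u_k+\eta^b_k)}{\langle b^2\rangle\,k^3}\;\propto\;-k^{-7/3}. \tag{25}
$$

*Proof.* Write the right side of (5) as $T_k-\Gamma_k(U_k-B_k)$. Here $T_k$ is obtained by replacing $V_2U_k$ with $V_2B_k$, and
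$$
\Gamma_k=\int d\mathbf q\,\frac{g^2V_2}{\eta^u_k+\eta^b_p+\eta^b_q}.
$$
For fixed $q$ and $k\to\infty$, we have $g^2V_2\sim(d-1)k^2(1-c^2)B_q$. Dominated convergence applies to the $B_q$ term in the region $q<k/2$, and symmetrically to the $B_p$ term in $p<k/2$. Everything else is $O(k^{2/3})$. Using $\langle b^2\rangle=(d-1)\int B_q\,d\mathbf q$, we obtain
$$
\Gamma_k\sim\frac{2(d-1)}{d}\,\frac{k^2\langle b^2\rangle}{\eta^u_k+\eta^b_k}\propto k^{4/3}.
$$
This is the Alfvén effect of the large-scale field [10].

In $T_k$ the leading nonlocal terms cancel. For $q<k/2$, Eq. (7) and the bound on the slopes show that the numerators are $O(k^3q)\,(U_q+B_q+B_k)B_k$. A bounded range $q<q_0$ thus contributes $O(k^{1/3}B_k)$.

On $q_0<q<k/2$, put $q=kq'$ and divide by $k^{2/3}B_k$. The integrand is then dominated by a constant times $q'^{-2/3}dq'$. The region $p<k/2$ is symmetric. For $p,q>k/2$, the integrand is dominated by a constant times $q'^{-7/3}dq'$. Hence $T_k/(k^{2/3}B_k)$ converges to its value on the pure power laws.

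Stationarity now gives $(U_k-B_k)/B_k=O(k^{-2/3})$, so $r=1$. On the power laws with $r=1$, the kinetic energy gain per unit $\ln k$ is $\frac12S_dk^dT_k=-(J/I)\Pi$, by (22) and (23). Inserting this in $U_k-B_k=T_k/\Gamma_k$ gives (25). The sign follows from Theorem 3. $\blacksquare$

The exponent $-7/3$ was obtained by Müller and Grappin [16] through a dimensional argument, which does not fix the sign. A negative residual energy is known from closures with Iroshnikov–Kraichnan, weak and critically balanced spectra [17]. What Theorem 4 adds is the sign and the amplitude in the isotropic Kolmogorov state, in every dimension. It also shows that constant ratios $r_A\ne1$, such as those tabulated in [5], cannot be asymptotic steady states of the energy equations.

In summary, once the relaxation of the external mode is retained, the self-consistent theory has an attracting Kolmogorov fixed point in every dimension $d\ge2$. For $d\ge3$ the fixed point is unique at every Alfvén ratio. Only $r_A=1$ is stationary, and there the turbulent Prandtl number exceeds one. Total and magnetic energy cascade forward, and equipartition is approached from the magnetic side. None of these conclusions depends on the cutoff $\Lambda\ge1$ or on the value of $\sigma\in(0,1]$.

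These are theorems about the one-loop equations (5), (6) and (8), not about Eq. (1) or the particular shell recursion of [5]. Theorem 4 is a necessary condition on a steady state, and we have not constructed a forced solution that includes the energy-containing range. Stability against general profiles remains open for $2\le d<3$. As in [5], the cutoff excludes sweeping and Alfvénic decorrelation from the relaxation rates, so the analysis does not decide between the exponents $5/3$ and $3/2$. Vertex renormalization and resummation of the large-scale field can alter the energy partition and the exponent [9]. Those effects, together with anisotropy and helicity, require separate treatment.

---

[1] P. S. Iroshnikov, Sov. Astron. **7**, 566 (1964); R. H. Kraichnan, Phys. Fluids **8**, 1385 (1965).

[2] M. Verma, A. K. Jha, and M. K. Verma, arXiv:2602.21271 (2026).

[3] J. D. Fournier, P.-L. Sulem, and A. Pouquet, J. Phys. A **15**, 1393 (1982).

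[4] W. Z. Liang and P. H. Diamond, Phys. Fluids B **5**, 63 (1993).

[5] M. K. Verma, Phys. Rev. E **64**, 026305 (2001); arXiv:nlin/0103024.

[6] M. K. Verma, Phys. Plasmas **8**, 3945 (2001).

[7] W. D. McComb, *The Physics of Fluid Turbulence* (Clarendon, Oxford, 1990).

[8] M. K. Verma, arXiv:2501.19367 (2025).

[9] J. Conrad and M. Oberlack, arXiv:2612.22463 (2026).

[10] R. H. Kraichnan and S. Nagarajan, Phys. Fluids **10**, 859 (1967); A. Pouquet, U. Frisch, and J. Léorat, J. Fluid Mech. **77**, 321 (1976); A. Pouquet, J. Fluid Mech. **88**, 1 (1978).

[11] S. F. Edwards, J. Fluid Mech. **18**, 239 (1964); R. H. Kraichnan, J. Fluid Mech. **47**, 513 (1971); D. C. Leslie, *Developments in the Theory of Turbulence* (Clarendon, Oxford, 1973).

[12] R. H. Kraichnan, Phys. Fluids **30**, 2400 (1987).

[13] R. H. Kraichnan, Phys. Fluids **10**, 1417 (1967); J. D. Fournier and U. Frisch, Phys. Rev. A **17**, 747 (1978).

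[14] G. Dar, M. K. Verma, and V. Eswaran, Physica D **157**, 207 (2001).

[15] M. K. Verma, A. Ayyer, and A. V. Chandra, arXiv:nlin/0308005.

[16] W.-C. Müller and R. Grappin, Phys. Rev. Lett. **95**, 114502 (2005).

[17] R. Grappin, A. Pouquet, and J. Léorat, Astron. Astrophys. **126**, 51 (1983); Y. Wang, S. Boldyrev, and J. C. Perez, Astrophys. J. Lett. **740**, L36 (2011); G. Gogoberidze, S. C. Chapman, and B. Hnat, Phys. Plasmas **19**, 102310 (2012).
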